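\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

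\title[Quasimodes at the boundary of the pseudo-spectrum]
{Quasimodes at the boundary of the pseudo-spectrum via a change of scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Arnaiz on quasimodes of non-selfadjoint
semiclassical operators at non-damped points of finite type. After an affine
change of scale, the quasimode is an explicit exponential multiplied by a
polynomial and a cut-off. The argument works in any dimension and gives the
optimal range for the constant in the exponential width. It also yields
Arnaiz's quasimodes on invariant tori of the perturbed harmonic oscillator,
without a Birkhoff normal form, with a smaller width, and with a correction to
the limit measure when the damping changes sign on the torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

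\subsection{Motivation}
A non-selfadjoint operator can have very accurate approximate eigenfunctions
far from its spectrum. For a semiclassical operator with symbol $P=V+iA$, they
exist at $P(z)$ whenever the bracket $\{V,A\}(z)$ is negative
\cite{Davies,Zw01,DSZ}. Suppose instead that $A\geq0$ and $A(z_0)=0$. Then the
bracket vanishes at $z_0$, and $P(z_0)$ lies on the boundary of the range of
$P$. If $A$ vanishes to exactly second order along the Hamiltonian flow of $V$,
and under suitable global assumptions, Sj\"ostrand \cite{Sj} bounds the
resolvent at $P(z_0)+i\beta$ by $C\hbar^{-2/3}\exp(C\beta^{3/2}/\hbar)$ for
$0\le\beta\lesssim(\hbar\log\hbar^{-1})^{2/3}$. Arnaiz \cite{Ar} constructed
quasimodes showing that this growth really occurs.

To see where the growth comes from, take $P=\xi+i\gamma_0x^2/2$ on $\R^2$. In
the variables $s=\hbar^{-1/3}x$ and $b=\hbar^{-2/3}\beta$, the eigenvalue
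equation at $i\beta$ reads
\[
\hbar^{2/3}\Big(D_s+\frac{i\gamma_0}{2}s^2-ib\Big)u=0,\qquad D_s=-i\partial_s .
\]
The solution $\exp(\gamma_0s^3/6-bs)$ has a local maximum at $-\ell$ and a
local minimum at $\ell$, where $\ell=(2b/\gamma_0)^{1/2}$. The ratio of these
two values is $\exp(b^{3/2}/C_*)$, with
\begin{equation}\label{e:Cstar}
C_*:=\frac34\sqrt{\frac{\gamma_0}{2}} .
\end{equation}
Cutting the solution off near the minimum produces the quasimode.

For a general symbol, the proof in \cite{Ar} propagates a Hagedorn wave packet
by the non-unitary quantum flow and integrates in time. This requires a Riccati
equation for the moving frame, estimates of matrix elements in Bargmann space,
an evolution theory on a scale of weighted sequence spaces, and a stationary
phase argument.

The purpose of this article is to show that the general case is a
\emph{polynomial} perturbation of the example above. We use the scale
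$\hbar^{1/3}$ along the Hamiltonian field of $V$, the scale $\hbar^{2/3}$ in
the conjugate direction, and $\hbar^{1/2}$ in all the others. Then every Taylor
term of $P$ that is absent from the one-dimensional model carries an extra
power of $\hbar^{1/6}$, and each one is removed by taking a primitive of a
polynomial. These corrections stay small on the whole interval that we need,
because its length is only $O((\log\hbar^{-1})^{1/3})$.

\subsection{Statement of our results}
Let $S^k$ be the space of smooth functions on $\R^{2d}$ all of whose
derivatives are $O(\langle z\rangle^k)$. We write $\Op_\hbar$ for the Weyl
quantization and $X_V=(\partial_\xi V,-\partial_xV)$ for the Hamiltonian field
of $V$. The Wigner distribution of $\psi$ is defined by
$\int fW_\hbar[\psi]=\langle\Op_\hbar(f)\psi,\psi\rangle$. Norms of functions
are taken in $L^2(\R^d)$.

\begin{definition}
A quasimode of width $O(r_\hbar)$ for $\widehat P_\hbar$ at $\lambda_\hbar$ is
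a family $\psi_\hbar\in\cS(\R^d)$, defined for small $\hbar$, with
$\|\psi_\hbar\|=1$ and
$\|(\widehat P_\hbar-\lambda_\hbar)\psi_\hbar\|=O(r_\hbar)$.
\end{definition}

Given $C_0>0$ and $N\geq1$, we consider
\begin{equation}\label{e:range}
0\leq\beta_\hbar\leq\Big(C_0\big(N-\tfrac23\big)\hbar\log\frac1\hbar\Big)^{2/3},
\qquad
r_\hbar:=\hbar^{2/3}\exp\Big(-\frac{\beta_\hbar^{3/2}}{C_0\hbar}\Big).
\end{equation}
The condition on $\beta_\hbar$ says exactly that $r_\hbar\geq\hbar^N$. The main
result is \cite[Thm.~1.1]{Ar}, with an explicit constant.

\begin{teor}\label{t:1}
Let $V,A\in S^k$ be real valued with $A\geq0$, and let $z_0\in A^{-1}(0)$
satisfy
\[
\gamma_0:=\big\langle X_V(z_0),\partial^2A(z_0)X_V(z_0)\big\rangle>0 .
\]
Fix any $C_0>C_*$. For every $N\geq1$ and every $\beta_\hbar$ as in
\eqref{e:range}, the operator $\widehat P_\hbar=\Op_\hbar(V+iA)$ has a
quasimode $\psi_\hbar$ of width $O(r_\hbar)$ at
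$\lambda_\hbar=V(z_0)+i\beta_\hbar$, and
$W_\hbar[\psi_\hbar]\rightharpoonup^\star\delta_{z_0}$.
\end{teor}

\begin{remark}
The condition $C_0>C_*$ is optimal. The example above reduces, by a dilation
and a Fourier transform, to the complex Airy operator. One has
$\|(D_x^2+ix-b)^{-1}\|\sim\sqrt{\pi/2}\,b^{-1/4}\exp(\frac43b^{3/2})$ as
$b\to+\infty$ \cite{BM}. So in that example the width is at least
$c\,\hbar^{2/3}b^{1/4}\exp(-b^{3/2}/C_*)$ for large $b$.
\end{remark}

The second result concerns the harmonic oscillator $H=\omega\cdot M_H$, where
$\omega\in(0,\infty)^d$, $M_H=(H_1,\dots,H_d)$ and
$H_j=\frac12(x_j^2+\xi_j^2)$. We identify $(x,\xi)$ with $z=x+i\xi\in\C^d$.
The joint flow of the $H_j$ is $\Phi_\tau z=(e^{-i\tau_j}z_j)_j$, for
$\tau\in\T^d=\R^d/2\pi\Z^d$. Let $\T_\omega$ be the closure of $\R\omega$ in
$\T^d$, with Haar probability measure $d\tau$. The average of $f$ along the
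flow of $H$ is
\[
\cI_f=\int_{\T_\omega}f\circ\Phi_\tau\,d\tau .
\]
Given $z_0$, let $\cT=\{\Phi_\tau z_0:\tau\in\T_\omega\}$ be the minimal
invariant torus through $z_0$, let $d_0$ be its dimension, and let
$\delta_\cT$ be the image of $d\tau$ on $\cT$.

\begin{definition}
The vector $\omega$ is partially Diophantine if there are $\varsigma>0$ and
$\gamma\geq0$ such that $|\omega\cdot k|\geq\varsigma|k|^{-\gamma}$ for all
$k\in\Z^d$ with $\omega\cdot k\neq0$.
\end{definition}

\begin{teor}\label{t:2}
Let $\omega$ be partially Diophantine and let $V,A\in S^0$ be real valued with
$\cI_A\geq0$. Let $z_0\in H^{-1}(1)\cap\cI_A^{-1}(0)$ satisfy
\[
\gamma_0:=\big\langle X_{\cI_V}(z_0),\partial^2\cI_A(z_0)X_{\cI_V}(z_0)\big\rangle>0 .
\]
Fix any $C_0>C_*$. For every $N\geq1$ and every $\beta_\hbar$ as in
\eqref{e:range}, the operator
$\widehat{\mathcal P}_\hbar=\Op_\hbar(H)+\hbar\Op_\hbar(V+iA)$ has a quasimode
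$\psi_\hbar^\dagger$ of width $O(\hbar\,r_\hbar)$ at
\[
\lambda_\hbar^\dagger=\omega\cdot E_\hbar+\hbar\,\cI_V(z_0)+i\hbar\beta_\hbar,
\qquad
E_{\hbar,j}:=\hbar\Big(\Big\lfloor\frac{H_j(z_0)}{\hbar}\Big\rfloor+\frac12\Big).
\]
Moreover $W_\hbar[\psi_\hbar^\dagger]\rightharpoonup^\star e^{2\Gamma}\delta_\cT$,
where $\Gamma\in\mathcal C^\infty(\cT;\R)$ is determined by $X_H\Gamma=A|_\cT$
and $\int e^{2\Gamma}d\delta_\cT=1$. If $A$ vanishes on $\cT$, in particular
if $A\geq0$, the limit is $\delta_\cT$.
\end{teor}

\begin{remark}
This is \cite[Thm.~1.2]{Ar} with two changes; we refer throughout to the arXiv
version of that paper. First, the width is smaller by a factor $\hbar$. Second,
the limit is stated there to be $\delta_\cT$ in all cases, and this is
impossible unless $A|_\cT=0$.

Indeed, take $N=2$ and the largest $\beta_\hbar$ allowed, so that
$r_\hbar=\hbar^2$. Let $\psi_\hbar$ be any quasimode of width $o(\hbar)$ at
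$\lambda_\hbar^\dagger$ with $W_\hbar[\psi_\hbar]\rightharpoonup^\star\nu$. For
real $f\in\mathcal C_c^\infty(\R^{2d})$, the symbolic calculus gives
\[
0=\lim_{\hbar\to0}\frac2\hbar\Im\big\langle\Op_\hbar(f)
(\widehat{\mathcal P}_\hbar-\lambda_\hbar^\dagger)\psi_\hbar,\psi_\hbar\big\rangle
=\int(X_Hf+2Af)\,d\nu .
\]
For $\nu=\delta_\cT$ this forces $A|_\cT=0$. But the hypotheses involve only
$\cI_A$, so they are unchanged when a function $X_Hf$ is added to $A$. The
density $e^{2\Gamma}$ is lost in \cite[Prop.~B.1]{Ar}, where the conjugating
operator is not unitary. Theorem~\ref{t:1} is not affected.
\end{remark}

\subsection{Related works}
Both statements are due to Arnaiz \cite{Ar}, apart from the changes just
described, and we know of no other proof in dimension $d\geq2$. No result of
that paper is used below. Theorem~\ref{t:2} complements the upper bounds on the
resolvent of Arnaiz and Rivi\`ere \cite{AR}.

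The work closest to ours in method is that of Bordeaux Montrieux \cite{BM}. For
$d=1$, and under global hypotheses on the symbol, he obtains the asymptotics of
the resolvent norm. His tools are a factorization of the symbol, a rescaling,
and a Grushin problem modelled on Hager's \cite{Hager}. The model operator and
its truncated exponential solutions come from this line of work, and the
exponent $\frac43b^{3/2}$ for the Airy operator is due to Martinet
\cite{Martinet}.

Rescaling and solving order by order in a fractional power of $\hbar$ is a
classical way to build quasimodes; see the survey \cite{Grieser}, and \cite{AH}
for a non-selfadjoint instance. Averaging a localized state over an invariant
torus goes back at least to \cite{DBHI,PU}. Proposition~\ref{p:norm} is an
anisotropic version of the computation for coherent states in
\cite[Lemma~1]{AM}. Treating the angles as extra variables is the device of
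Howland \cite{Howland}, combined here with the usual method of averaging. Our
contribution is to observe that these elementary tools suffice in any dimension
and on the whole range \eqref{e:range}.

\section{Rescaled wave packets}\label{s:tools}

We use the following textbook facts on the Weyl calculus \cite{Folland,Zwbook}.
\begin{itemize}
\item[(W1)] For each affine symplectic map $\kappa$ there is a unitary operator
$T$, preserving $\cS(\R^d)$, such that
$T^*\Op_\hbar(f)T=\Op_\hbar(f\circ\kappa)$ for all symbols $f$. For
$\kappa=\Phi_\tau$ one can take
$T=\exp(-\frac i\hbar\tau\cdot\Op_\hbar(M_H))$.
\item[(W2)] When $f$ ranges over a bounded subset of $S^k$, the operators
$\Op_1(f)$ are equicontinuous on $\cS(\R^d)$. If $f$ is a polynomial, then
$\Op_1(f)$ is a differential operator with polynomial coefficients.
\item[(W3)] The quadratic map $u\mapsto W_1[u]$ is continuous from $\cS(\R^d)$
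to $\cS(\R^{2d})$, and
$|\langle\psi_1,\psi_2\rangle|^2=(2\pi\hbar)^d\int W_\hbar[\psi_1]W_\hbar[\psi_2]$.
\end{itemize}
The last one is needed only for Theorem~\ref{t:2}.

Fix $\gamma_0>0$, $C_0>C_*$, $N\geq1$ and an integer $n\geq6N+1$. For
$\beta_\hbar$ as in \eqref{e:range}, set
\[
\eps=\hbar^{1/6},\qquad b=\eps^{-4}\beta_\hbar,\qquad
\ell=(2b/\gamma_0)^{1/2},\qquad
\mu_\hbar=\eps^4e^{-b^{3/2}/C_*}+\eps^n .
\]
Note that $b^{3/2}/C_*=\frac23\gamma_0\ell^3$ and that
$\ell^3=O(\log\hbar^{-1})$.

We write $\tO(m)$ for a number bounded by $Ce^{C\ell}m$, with $C$ independent
of $\hbar$ and $\beta_\hbar$. A family of Schwartz functions is $\tO(m)$ if
each of its Schwartz seminorms is $\tO(m)$. The loss $e^{C\ell}$ is harmless:
it is $\hbar^{-o(1)}$, and it is $O(e^{c\ell^3})$ for every $c>0$. Since
$C_0>C_*$ and $r_\hbar\geq\hbar^N$, it follows that
\begin{equation}\label{e:absorb}
\tO(\eps^\alpha)=o(1)\quad\text{for every }\alpha>0,\qquad
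\tO(\mu_\hbar)=O(r_\hbar).
\end{equation}

\subsection{The change of scale}
Let $z_0\in\C^d$ and $X\in\C^d\setminus\{0\}$. Complete $X/|X|$ to an
orthonormal basis $X/|X|,e_2,\dots,e_d$ of $\C^d$. For
$w=(s,y,\sigma,\eta)\in\R\times\R^{d-1}\times\R\times\R^{d-1}$, put
\[
Z_\eps(w)=z_0+\eps^2sX+\eps^3\zeta+\eps^4\sigma Y,\qquad
Y=\frac{iX}{|X|^2},\qquad \zeta=\sum_{l=2}^d(y_l+i\eta_l)e_l .
\]
Here $(s,y)$ are the position variables and $(\sigma,\eta)$ are their duals.
If $X=X_V(z_0)$ for a real function $V$, then $\nabla V(z_0)=iX$. Hence, with
differentials taken at $z_0$,
\begin{equation}\label{e:dV}
dV(X)=0,\qquad dV(\zeta)=0,\qquad dV(Y)=1 .
\end{equation}

\begin{lemma}\label{l:scale}
There is a unitary operator $T=T_\eps$, preserving $\cS(\R^d)$, such that for
all $f\in S^k$, all $m\geq1$ and all $u=\tO(1)$,
\[
T^*\Op_\hbar(f)Tu=\Op_1(f\circ Z_\eps)u
=\sum_{j<m}\eps^j\Op_1(f_j)u+\tO(\eps^m),
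\]
uniformly for $f$ in bounded subsets of $S^k$. The $f_j$ are polynomials in $w$
that depend linearly on the derivatives of $f$ at $z_0$. The first ones are
\[
f_0=f(z_0),\quad f_1=0,\quad f_2=s\,df(X),\quad f_3=df(\zeta),\quad
f_4=\sigma\,df(Y)+\frac{s^2}{2}\langle X,\partial^2f(z_0)X\rangle .
\]
\end{lemma}

\begin{proof}
The map $\kappa(s,y,\sigma,\eta)=Z_\eps(s,y,\sigma/\hbar,\eta/\hbar)$ is
composed of a symplectic dilation, a unitary map of $\C^d$ and a translation.
So it is symplectic, and (W1) gives the first equality. Now apply Taylor's
formula to $\eps\mapsto f\circ Z_\eps$ at $\eps=0$. We may assume $k\geq0$. By
the chain rule, $\partial_\eps^m(f\circ Z_\eps)$ is bounded in $S^{k+m}$ for
$0\leq\eps\leq1$, so (W2) controls the remainder.
\end{proof}

\subsection{The model profile}
Let $q\in\C$ with $\Im q=\gamma_0/2$, and define
\[
\varphi(s,y)=\exp\Big(-\frac{iqs^3}{3}-bs-\frac{\gamma_0\ell^3}{3}\Big)g(y),
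\qquad g(y)=\pi^{-(d-1)/4}e^{-|y|^2/2}.
\]
Conjugation by $\varphi$ acts on derivatives as follows:
\begin{equation}\label{e:conj}
\varphi^{-1}D_s\,\varphi=D_s-qs^2+ib,\qquad
\varphi^{-1}D_y\,\varphi=D_y+iy .
\end{equation}
Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$, and set
\[
\chi(s)=\chi_0(s-\ell)\,\chi_0(-s-2\ell-1),\qquad v=\chi\varphi .
\]
Thus $\chi=1$ on $[-2\ell-1,\ell]$ and $\supp\chi\subset[-2\ell-2,\ell+1]$.

\begin{lemma}\label{l:profile}
For every polynomial $p$ in $(s,y,b,\eps)$ and every $j\geq1$,
\[
\chi p\varphi=\tO(1),\qquad
\chi^{(j)}p\varphi=\tO\big(e^{-b^{3/2}/C_*}\big),\qquad
\|v\|^{-1}=\tO(1).
\]
\end{lemma}

\begin{proof}
Since $b=\gamma_0\ell^2/2$, we have $|\varphi|=e^{\theta(s)}g(y)$ with
\[
\theta(s)=\frac{\gamma_0}{6}(s+\ell)^2(s-2\ell).
\]
This gives $\theta\leq0$ on $(-\infty,\ell]$ and
$\theta\leq-\frac23\gamma_0\ell^3$ on $(-\infty,-2\ell]$. For $0\leq t\leq1$,
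\[
\theta(\ell+t)=-\tfrac23\gamma_0\ell^3+\tfrac{\gamma_0}{6}(3\ell t^2+t^3).
\]
Hence $e^\theta=\tO(1)$ on $\supp\chi$, and $e^\theta=\tO(e^{-b^{3/2}/C_*})$ on
$\supp\chi'$. On $\supp\chi$, polynomials in $(s,b,\eps)$ are $\tO(1)$. The
derivatives of $\chi$ are uniformly bounded, and by \eqref{e:conj} a derivative
of $p\varphi$ is again a polynomial times $\varphi$. This proves the first two
bounds. The third holds because $\chi=1$ and
$\theta\geq-\frac{\gamma_0}{6}(3\ell+1)$ on $[-\ell-1,-\ell]$.
\end{proof}

\subsection{Transport equations}
One finite Neumann series solves all the transport equations.

\begin{lemma}\label{l:neumann}
Let $\cA$ be an algebra of polynomials in $\eps$ and other variables. Let
$L,K,R:\cA\to\cA$ be linear maps that commute with multiplication by $\eps$ and
satisfy $L1=0$ and $LK=\Id$. Then there is $a\in1+\eps\cA$ with
$(L+\eps R)a\in\eps^n\cA$.
\end{lemma}

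\begin{proof}
Take $a=\sum_{j<n}(-\eps KR)^j1$. The sum telescopes to
$(L+\eps R)a=\eps R(-\eps KR)^{n-1}1$.
\end{proof}

\section{Construction of quasimodes}

\subsection{Proof of Theorem \ref{t:1}}
Let $P=V+iA$. Apply Section~\ref{s:tools} with $X=X_V(z_0)$, which is nonzero
because $\gamma_0>0$, and with $q=\frac12\langle X,\partial^2P(z_0)X\rangle$.
Since $z_0$ is a minimum of $A$, we have $dP(z_0)=dV(z_0)$. By \eqref{e:dV},
\[
P_0=V(z_0),\qquad P_1=P_2=P_3=0,\qquad P_4=\sigma+qs^2 .
\]
Lemma~\ref{l:scale} therefore gives, for any $u=\tO(1)$,
\begin{equation}\label{e:Q}
T^*(\widehat P_\hbar-\lambda_\hbar)Tu=Qu+\tO(\eps^n),\qquad
Q=\eps^4(D_s+qs^2-ib)+\sum_{5\leq j<n}\eps^j\Op_1(P_j).
\end{equation}

Let $\cA$ be the algebra of complex polynomials in $(s,y,b,\eps)$. By
\eqref{e:conj},
\[
\varphi^{-1}Q\,\varphi=\eps^4(D_s+\eps R),
\]
where $R$ is a differential operator in $(s,y)$ with coefficients in $\cA$.
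Lemma~\ref{l:neumann}, with $L=D_s$ and $K=i\int_0^s$, provides
$a\in1+\eps\cA$ such that $Q(a\varphi)\in\eps^n\cA\varphi$. We set
\[
u=\chi a\varphi,\qquad \psi_\hbar=\frac{Tu}{\|u\|}.
\]

By Lemma~\ref{l:profile}, $u=v+\tO(\eps)$, so $u=\tO(1)$ and
$\|u\|^{-1}=\tO(1)$. By Leibniz's rule, $[Q,\chi](a\varphi)$ is a finite sum of
terms $\eps^4\chi^{(j)}p\varphi$ with $j\geq1$ and $p\in\cA$. Using
Lemma~\ref{l:profile} again,
\begin{equation}\label{e:residual}
Qu=\chi\,Q(a\varphi)+[Q,\chi](a\varphi)
=\tO(\eps^n)+\tO\big(\eps^4e^{-b^{3/2}/C_*}\big)=\tO(\mu_\hbar).
\end{equation}
Together with \eqref{e:Q} and \eqref{e:absorb}, this shows that
$\|(\widehat P_\hbar-\lambda_\hbar)\psi_\hbar\|=O(r_\hbar)$. Finally, for
$f\in S^0$, Lemma~\ref{l:scale} with $m=1$ gives
\[
\langle\Op_\hbar(f)\psi_\hbar,\psi_\hbar\rangle=f(z_0)+\tO(\eps)\longrightarrow f(z_0).
\]
This proves Theorem~\ref{t:1}. \qed

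\subsection{Proof of Theorem \ref{t:2}}
We repeat the construction with an amplitude that depends on
$\tau\in\T_\omega$, and then integrate over the torus. Let $P=V+iA$, and apply
Section~\ref{s:tools} with $X=X_{\cI_V}(z_0)$ and
$q=\frac12\langle X,\partial^2\cI_P(z_0)X\rangle$. From now on, all bounds
$\tO$ are uniform in $\tau$.

Each $E_{\hbar,j}$ is an eigenvalue of $\Op_\hbar(H_j)$, so
\[
U(\tau)=\exp\Big(-\frac i\hbar\,\tau\cdot\big(\Op_\hbar(M_H)-E_\hbar\big)\Big)
\]
is a unitary representation of $\T^d$. For a continuous map
$u:\T_\omega\to\cS(\R^d)$, define
\[
Ju=\int_{\T_\omega}U(\tau)Tu(\tau)\,d\tau .
\]
Set $\cD=-i\omega\cdot\partial_\tau$. For $u$ smooth in $\tau$ and $f\in S^0$,
integration by parts and (W1) give the exact identities
\begin{equation}\label{e:intertwine}
\big(\Op_\hbar(H)-\omega\cdot E_\hbar\big)Ju=\hbar J(\cD u),\qquad
\Op_\hbar(f)Ju=J\big(\Op_1(f\circ\Phi_\tau\circ Z_\eps)u\big).
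\end{equation}
The size of $Ju$ is given by the next statement, proved in
Appendix~\ref{a:torus}. Functions on $\cT$ are regarded as functions on
$\T_\omega$ through $\tau\mapsto\Phi_\tau z_0$.

\begin{prop}\label{p:norm}
If $u=\tO(1)$, then $\|Ju\|=\tO(\eps^{3d_0/2})$. Moreover, there are
$c,\alpha>0$ such that, for all $m_1,m_2\in\mathcal C^\infty(\cT)$,
\[
\big\langle J(m_1v),J(m_2v)\big\rangle
=\eps^{3d_0}\Big(c\,\|v\|^2\int m_1\overline{m_2}\,d\delta_\cT+\tO(\eps^\alpha)\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:2}]
The symbols $P\circ\Phi_\tau$ form a bounded subset of $S^0$. Let $P_j^\tau$ be
the polynomials that Lemma~\ref{l:scale} associates with them. By
\eqref{e:intertwine}, if $u=\tO(1)$ is smooth in $\tau$, then
\begin{equation}\label{e:Q2}
\begin{gathered}
(\widehat{\mathcal P}_\hbar-\lambda_\hbar^\dagger)Ju=\hbar J\big(Qu+\tO(\eps^n)\big),\\
Q=\cD+\sum_{j<n}\eps^j\Op_1(P_j^\tau)-\cI_V(z_0)-i\eps^4b .
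\end{gathered}
\end{equation}
Let $\Pi$ denote the mean over $\T_\omega$, and let $\Pi'=\Id-\Pi$. The means
$\Pi P_j^\tau$ are the polynomials associated with $\cI_P$. Since $z_0$ is a
minimum of $\cI_A$, \eqref{e:dV} gives
\[
\Pi P_0^\tau=\cI_V(z_0),\qquad \Pi P_2^\tau=\Pi P_3^\tau=0,\qquad
\Pi P_4^\tau=\sigma+qs^2 .
\]
Recall also that $P_1^\tau=0$, that $P_2^\tau$ is a multiple of $s$, and that
$P_3^\tau$ is linear in $(y,\eta)$.

\smallskip
\emph{The amplitude.} By Lemma~\ref{l:cohom} there are
$F_0,F_2\in\mathcal C^\infty(\T_\omega)$ of mean zero such that
\[
\cD F_0=\cI_V(z_0)-P(\Phi_\tau z_0),\qquad s\,\cD F_2=-P_2^\tau .
\]
The same lemma shows that $F_0$ is a function on $\cT$. The first equation
gives $X_H\Re F_0=A|_\cT$. Since the orbits of $X_H$ are dense in $\cT$, the
function $\Gamma$ exists, is unique, and differs from $\Re F_0$ by a constant.

Put $F=F_0+\eps^2sF_2$. Let $\cA$ now be the algebra of polynomials in
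$(s,y,b,\eps)$ with coefficients in $\mathcal C^\infty(\T_\omega)$. Conjugation
by $e^F$ replaces $\cD$ by $\cD+\cD F$, which cancels the terms of order $1$
and $\eps^2$ in $Q$. It also replaces $D_s$ by $D_s-i\eps^2F_2$, which only
creates terms of order at least $\eps^6$. Combining this with \eqref{e:conj},
we get
\[
\widetilde Q:=(e^F\varphi)^{-1}Q\,(e^F\varphi)=\cD+\eps^3Q_3+\eps^4Q_4+\eps^5Q_5 .
\]
The $Q_j$ are differential operators in $(s,y)$ with coefficients in $\cA$, and
they satisfy $\Pi Q_3\Pi=0$ and $\Pi Q_4\Pi=D_s\Pi$. Since $\Pi\cD=\cD\Pi=0$,
multiplying out gives
\[
(\eps^{-4}\Pi+\eps^{-2}\Pi')\,\widetilde Q\,(\Pi+\eps^2\Pi')=L+\eps R,
\qquad L=D_s\Pi+\cD,
\]
where $R$ maps $\cA$ to $\cA$. We have $L1=0$, and $L$ has the right inverse
$K=i\int_0^s\Pi+\cD^{-1}\Pi'$. Apply Lemma~\ref{l:neumann}, and then apply
$\Pi+\eps^2\Pi'$ to the resulting amplitude. We obtain $a\in1+\eps\cA$ with
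$\widetilde Qa\in\eps^n\cA$.

\smallskip
\emph{The estimates.} Set $u=\chi e^Fa\varphi$ and
$\psi_\hbar^\dagger=Ju/\|Ju\|$. On $\supp\chi$, the function
$e^{F-F_0}-1$ and all its $s$-derivatives are $\tO(\eps^2)$. Hence
$u=e^{F_0}v+\tO(\eps)$ by Lemma~\ref{l:profile}. The terms of $Q$ of order less
than $\eps^4$ commute with $\chi(s)$. So the computation \eqref{e:residual}
applies and gives $Qu=\tO(\mu_\hbar)$.

Let $f\in S^0$. By \eqref{e:intertwine} and Lemma~\ref{l:scale},
$\Op_\hbar(f)Ju=J(f|_\cT\,e^{F_0}v+\tO(\eps))$. Proposition~\ref{p:norm} and
the bound $\|v\|^{-1}=\tO(1)$ then yield
\[
\langle\Op_\hbar(f)Ju,Ju\rangle
=\eps^{3d_0}\|v\|^2\Big(c\int_\cT f\,e^{2\Re F_0}\,d\delta_\cT+o(1)\Big).
\]
Taking $f=1$ shows that $\|Ju\|^{-1}=\tO(\eps^{-3d_0/2})$. Dividing by
$\|Ju\|^2$ shows that
$W_\hbar[\psi_\hbar^\dagger]\rightharpoonup^\star e^{2\Gamma}\delta_\cT$.
Finally, by \eqref{e:Q2}, Proposition~\ref{p:norm} and \eqref{e:absorb},
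\[
\|(\widehat{\mathcal P}_\hbar-\lambda_\hbar^\dagger)\psi_\hbar^\dagger\|
=\hbar\,\|Ju\|^{-1}\,\tO\big(\eps^{3d_0/2}\mu_\hbar\big)=O(\hbar\,r_\hbar).
\qedhere
\]
\end{proof}

\appendix
\section{Averaging over the invariant torus}\label{a:torus}

\subsection{The cohomological equation}

\begin{lemma}\label{l:cohom}
Let $\omega$ be partially Diophantine and let
$f\in\mathcal C^\infty(\T_\omega)$ have mean zero. Then $\cD F=f$ has a unique
smooth solution $F=\cD^{-1}f$ of mean zero. If $f$ is a function on $\cT$, so
is $F$.
\end{lemma}

\begin{proof}
Extend $f$ smoothly to $\T^d$ and write $f=\sum_kc_ke^{ik\cdot\tau}$, with
rapidly decreasing $c_k$. On $\T_\omega$, the character $e^{ik\cdot\tau}$
equals $1$ if $\omega\cdot k=0$, and has mean zero otherwise. So the terms with
$\omega\cdot k=0$ sum to zero there, and
$F=\sum_{\omega\cdot k\neq0}c_k(\omega\cdot k)^{-1}e^{ik\cdot\tau}$ is a smooth
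solution. It is unique because $\R\omega$ is dense in $\T_\omega$. By
uniqueness, any translation that preserves $f$ also preserves $F$. Applying
this to the stabilizer of $z_0$ gives the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{p:norm}}
Let $G_0\subset\T_\omega$ be the stabilizer of $z_0$. Let
$\mathfrak m\subset\R^d$ be the orthogonal complement of the Lie algebra of
$G_0$ in that of $\T_\omega$, so that $\dim\mathfrak m=d_0$. Write $\rho(\tau)$
for the distance from $\tau$ to $G_0$ in $\T_\omega$. Every $\tau$ can be
written as $\tau_0+t$, with $\tau_0\in G_0$, $t\in\mathfrak m$ and
$|t|=\rho(\tau)$. Since $\T_\omega/G_0\to\cT$ is a diffeomorphism of compact
manifolds, $\rho(\tau)\leq C|\Phi_\tau z_0-z_0|$.

For $t\in\mathfrak m$, let $\Xi_t=X_{t\cdot M_H}(z_0)$. This vector is tangent
to $\cT$, and it is nonzero for $t\neq0$. We have
\begin{equation}\label{e:geometry}
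\Phi_\tau X=X\quad(\tau\in G_0),\qquad
d(t\cdot M_H)(X)=0,\qquad
\Xi_t\notin\R X\quad(t\neq0).
\end{equation}
The first two properties follow from the invariance of $\cI_V$ under
$\T_\omega$. For the third, $d\cI_A$ vanishes on all of $\cT$, so
$\partial^2\cI_A(z_0)\Xi_t=0$, whereas $\partial^2\cI_A(z_0)X\neq0$.

\smallskip
\emph{Step 1: decay of the overlaps.} We claim that, for $u_1,u_2=\tO(1)$,
\begin{equation}\label{e:decay}
\langle U(\tau)Tu_1,Tu_2\rangle=\tO\Big(\big(1+\eps^{-3}\rho(\tau)\big)^{-d_0-1}\Big).
\end{equation}
By Lemma~\ref{l:scale}, $W_\hbar[Tu]\circ Z_\eps=\hbar^{-d}W_1[u]$. So (W1) and
(W3) give
\[
|\langle U(\tau)Tu_1,Tu_2\rangle|^2=(2\pi)^d\int W_1[u_1](w')\,W_1[u_2](w)\,dw,
\]
where $w'$ is defined by $Z_\eps(w)=\Phi_\tau Z_\eps(w')$. With
$\Lambda=\langle w\rangle\langle w'\rangle$, this relation implies
\[
\Phi_\tau z_0-z_0=\eps^2(sX-s'\Phi_\tau X)+O(\eps^3\Lambda).
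\]
Write $\tau=\tau_0+t$ as above. We first deduce that $|t|=O(\eps^2\Lambda)$.
Substituting $\Phi_\tau z_0-z_0=\Xi_t+O(|t|^2)$ and $\Phi_\tau X=X+O(|t|)$, we
then find
\[
\Xi_t=\eps^2(s-s')X+O(\eps^3\Lambda^2).
\]
By \eqref{e:geometry}, the linear map $t\mapsto\Xi_t$ is injective modulo
$\R X$. Hence $\rho(\tau)=|t|=O(\eps^3\Lambda^2)$. By (W3), the integrand above
is $\tO(\Lambda^{-4(d_0+1)}\langle w\rangle^{-2d-1})$, and \eqref{e:decay}
follows.

Now $\|Ju\|^2=\iint\langle U(\tau-\tau')Tu(\tau),Tu(\tau')\rangle\,d\tau\,d\tau'$,
and $G_0$ has codimension $d_0$. So \eqref{e:decay} gives
$\|Ju\|^2=\tO(\eps^{3d_0})$, which is the first assertion.

\smallskip
\emph{Step 2: the stabilizer fixes $Tv$.} Let $\tau\in G_0$, and let $j$ be an
index with $\tau_j\neq0$ in $\R/2\pi\Z$. The $j$-th complex coordinates of
$z_0$ and $X$ vanish, because $\Phi_\tau$ fixes both vectors. Thus
$E_{\hbar,j}=\hbar/2$, and $z_j\circ Z_\eps$ is a linear combination of the
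$y_l+i\eta_l$. The quantizations $y_l+\partial_{y_l}$ of these functions
annihilate $g$, so $\Op_\hbar(z_j)Tv=0$. Since
$\Op_\hbar(H_j)=\frac12\Op_\hbar(z_j)^*\Op_\hbar(z_j)+\frac\hbar2$, we get
$\Op_\hbar(H_j)Tv=E_{\hbar,j}Tv$. Therefore $U(\tau)Tv=Tv$, and
\[
\Theta(\tau):=\langle U(\tau)Tv,Tv\rangle
\]
is a function on $\T_\omega/G_0$.

\smallskip
\emph{Step 3: the overlap near the origin.} Let $t\in\mathfrak m$. By
\eqref{e:geometry} and $E_\hbar=M_H(z_0)+O(\eps^6)$,
\[
t\cdot(M_H\circ Z_\eps-E_\hbar)=\eps^3(\nu_t+\eps p_t),\qquad
\nu_t(y,\eta)=d(t\cdot M_H)(\zeta),
\]
where $p_t$ is a polynomial of degree at most two with coefficients $O(|t|)$.
The linear map $t\mapsto\nu_t$ is injective. Indeed, if $\nu_t=0$, then
$\nabla(t\cdot M_H)(z_0)=i\Xi_t$ is orthogonal to $X$ and to every $\C e_l$.
So $\Xi_t\in\R X$, and $t=0$.

We have $T^*U(\eps^3t)T=\exp(-i\Op_1(\nu_t+\eps p_t))$. The operators
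$e^{-ir\Op_1(\nu_t)}$ are phase-space translations in $(y,\eta)$, of size
$O(|t|)$ for $0\leq r\leq1$. Duhamel's formula for unitary groups gives
\[
\big\|T^*U(\eps^3t)Tv-e^{-i\Op_1(\nu_t)}v\big\|
\leq\eps\sup_{0\leq r\leq1}\big\|\Op_1(p_t)e^{-ir\Op_1(\nu_t)}v\big\|
=\tO(\eps\langle t\rangle^3).
\]
Since $v$ is a function of $s$ times the standard Gaussian $g$, it follows that
\begin{equation}\label{e:gauss}
\Theta(\eps^3t)=\|v\|^2e^{-|\nu_t|^2/4}+\tO(\eps\langle t\rangle^3),
\end{equation}
where $|\nu_t|$ is the Euclidean norm of the linear form $\nu_t$.

\smallskip
\emph{Step 4: conclusion.} We can write
\[
\langle J(m_1v),J(m_2v)\rangle=\int_{\T_\omega}\Theta(\tau)m(\tau)\,d\tau,
\qquad
m(\tau)=\int_{\T_\omega}m_1(\tau+\tau')\overline{m_2(\tau')}\,d\tau' .
\]
Both $\Theta$ and $m$ are functions on $\T_\omega/G_0$. A small ball of
$\mathfrak m$ is a chart of this group near the origin. In this chart the Haar
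measure is $c'\,dt$ for some $c'>0$, and $\rho(t)=|t|$.

Let $\alpha=1/(d_0+4)$. By \eqref{e:decay}, the region
$\rho>\eps^{3-\alpha}$ contributes $\tO(\eps^{3d_0+\alpha})$ to the integral.
In the remaining region put $\tau=\eps^3t$, with $|t|\leq\eps^{-\alpha}$, and
use \eqref{e:gauss} together with $m(\eps^3t)=m(0)+O(\eps^3|t|)$. The error is
$\eps^{3d_0}\,\tO(\eps^{1-\alpha(d_0+3)})=\tO(\eps^{3d_0+\alpha})$. Since
$m(0)=\int m_1\overline{m_2}\,d\delta_\cT$, the second assertion follows, with
\[
c=c'\int_{\mathfrak m}e^{-|\nu_t|^2/4}\,dt\in(0,\infty).
\]
This completes the proof. \qed

\end{document}
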